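\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bd}{{\boldsymbol\delta}}
\newcommand{\bth}{{\boldsymbol\theta}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Functional convergence of the randomized Karlin model]
{Infinite urn schemes and stable processes:\\ necessary and sufficient
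conditions\\ for functional convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite urn scheme, regular variation, functional limit theorem,
stable process, $p$-variation}
\subjclass[2020]{Primary, 60F17; Secondary, 60G17, 60G18, 60G52}

\begin{abstract}
The randomized Karlin model attaches i.i.d.\ marks to the urns of an infinite
urn scheme and adds up the marks of the urns holding an odd number of balls.
For symmetric marks with tail index $\alpha\in(0,2)$, Durieu, Samorodnitsky and
Wang found a self-similar stable scaling limit, and proved convergence in the
Skorohod $J_1$-topology for $\alpha<1$. We show that a nondegenerate
$J_1$-limit exists if and only if the marks are in the domain of attraction of a
stable law, of any index $\alpha\in(0,2]$ and any skewness, and the mean number
of odd urns varies regularly with an index $\beta\in(0,1]$. In particular, the
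Karlin stable process always has a c\`adl\`ag modification. Its $p$-variation is
finite exactly when $p>\alpha/\beta$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Balls are placed independently, one at a time, into urns labeled by
$\N=\{1,2,\dots\}$. The label $Y_i$ of the urn receiving the $i$-th ball has the
law $\P(Y_i=k)=p_k$, where all $p_k$ are positive. Write
$Y_{n,k}=\sum_{i\le n}\ind_{\{Y_i=k\}}$ for the content of urn $k$ at time $n$,
and $I_{n,k}=\ind_{\{Y_{n,k}\text{ odd}\}}$. Let $(\eps_k)_{k\in\N}$ be i.i.d.\
nondegenerate real random variables, the \emph{marks}, independent of
$Y=(Y_i)_{i\in\N}$. The \emph{odd-occupancy process} and its \emph{randomized
version} are
\[
U_n^*=\sum_{k\ge1}I_{n,k}\qquad\text{and}\qquad U_n=\sum_{k\ge1}\eps_kI_{n,k}.
\]

The central limit theorem for $U^*_n$ is due to Karlin \cite{K}, who assumed that
\begin{equation}\label{eq:karlin}
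\#\{k:p_k\ge1/t\}=t^\beta L(t)\quad\text{with $\beta\in(0,1)$ and $L$ slowly varying};
\end{equation}
see \cite{GHP} for a survey. Under this assumption, Durieu and Wang \cite{DW}
proved functional limit theorems for $U^*$ and, with Rademacher marks, for $U$.
The limits are a bi-fractional Brownian motion and a fractional Brownian motion
$\B^{\beta/2}$ of Hurst index $\beta/2$, respectively. Further Gaussian limit
theorems for the model without marks are in \cite{CZ,GW}; the first of these
papers includes $\beta=1$.

Heavy-tailed marks were introduced by Durieu, Samorodnitsky and Wang \cite{DSW}.
Their assumptions are \eqref{eq:karlin} and
\begin{equation}\label{eq:tail}
\eps_1\text{ is symmetric},\qquad \P(|\eps_1|>x)\sim C_\eps x^{-\alpha},\quad\alpha\in(0,2).
\end{equation}
Their main theorem states that, with
$\sigma_\eps^\alpha=C_\eps\int_0^\infty x^{-\alpha}\sin x\,dx$,
\begin{equation}\label{eq:DSW}
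\left(\frac{U_{\fl{nt}}}{(n^\beta L(n))^{1/\alpha}}\right)_{t\in[0,1]}
\longrightarrow\ \sigma_\eps\big(\U^{\alpha,\beta}_t\big)_{t\in[0,1]}
\end{equation}
in finite-dimensional distributions, and in the $J_1$-topology if $\alpha<1$.
The limit, now called the \emph{Karlin stable process}, is
\[
\U_t^{\alpha,\beta}=\int_{\R_+\times\Omega'}\ind_{\{N'(rt)\text{ odd}\}}\,
\mathcal M_{\alpha,\beta}(dr,d\omega').
\]
Here $N'$ is a standard Poisson process on a space $(\Omega',\P')$, and
$\mathcal M_{\alpha,\beta}$ is a symmetric $\alpha$-stable random measure with
control measure $\beta r^{-\beta-1}dr\,d\P'$.

For $\alpha\in[1,2)$, two questions were left open in \cite{DSW}: whether
\eqref{eq:DSW} holds in the $J_1$-topology, and whether $\U^{\alpha,\beta}$ has a
c\`adl\`ag modification at all. As observed there, the criterion of \cite{BR}
does not apply. Later limit theorems for set-indexed and aggregated models
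\cite{FW,SWZ} give finite-dimensional convergence, and both questions are
restated as open in \cite[Remark 1.3]{SWZ}. We know of no subsequent solution.
It was also suggested in \cite{DSW}, without proof, that there should be
analogues of \eqref{eq:DSW} for nonsymmetric marks and for marks attracted to
the normal law.

We answer both questions, prove these analogues, and show that no further case
of $J_1$-convergence exists. The frequencies enter through the function
\[
\Phi(t)=\frac12\sum_{k\ge1}\big(1-e^{-2p_kt}\big),\quad t\ge0,
\]
the mean number of odd urns after a Poisson$(t)$ number of balls. It is concave,
strictly increasing and $1$-Lipschitz, with $\Phi(0)=0$, $\Phi(t)\to\infty$ and
$\Phi(t)/t\to0$. For $\beta\in(0,1)$, Karamata's Tauberian theorem shows that
$\Phi$ varies regularly with index $\beta$ if and only if \eqref{eq:karlin} holds
(see \cite{GHP}). In that case $\Phi(t)\sim C_\beta t^\beta L(t)$, where
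$C_\beta=2^{\beta-1}\Gamma(1-\beta)$. We put $d_n=\fl{\Phi(n)}$ and
$S_m=\eps_1+\dots+\eps_m$.

To describe the limits, let $\Lambda_d=\{0,1\}^d\setminus\{(0,\dots,0)\}$. For
$\bd\in\Lambda_d$ and $\bt\in\R_+^d$ set
\begin{equation}\label{eq:m}
m_\bt^\bd=\begin{cases}
C_\beta^{-1}\displaystyle\int_0^\infty\P'\big(N'(rt_j)=\delta_j\bmod 2\text{ for all }j\big)
\beta r^{-\beta-1}dr,&\beta\in(0,1),\\[2mm]
\mathrm{Leb}\{s>0:\ind_{\{s\le t_j\}}=\delta_j\text{ for all }j\},&\beta=1.
\end{cases}
\end{equation}
If $Z$ is infinitely divisible with $\E e^{i\theta Z}=e^{\psi(\theta)}$, we
denote by $\U^{\psi,\beta}$ a process with
\begin{equation}\label{eq:cf}
\E\exp\Big(i\sum_{j=1}^d\theta_j\U^{\psi,\beta}_{t_j}\Big)
=\exp\Big(\sum_{\bd\in\Lambda_d}m_\bt^\bd\,\psi(\langle\bth,\bd\rangle)\Big).
\end{equation}
Its existence, with c\`adl\`ag paths, is part of our results. The choice
$\psi(\theta)=-C_\beta|\theta|^\alpha$ gives $\U^{\alpha,\beta}$, the choice
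$\psi(\theta)=-\theta^2/2$ gives $\B^{\beta/2}$, and $\U^{\psi,1}$ is a L\'evy
process. Let also $\W^\beta$ be the centered Gaussian process with covariance
$\frac12((s+t)^\beta-|t-s|^\beta)$, a multiple of a bi-fractional Brownian
motion. For processes, $\Rightarrow$ denotes weak convergence in $D([0,1])$ with
the $J_1$-topology.

\begin{theorem}\label{thm:1}
The following statements are equivalent.
\begin{enumerate}[(a)]
\item There are $b_n>0$ and nonrandom $A_n\in D([0,1])$ such that
$\big((U_{\fl{nt}}-A_n(t))/b_n\big)_{t\in[0,1]}\Rightarrow V$, with $V(1)$
nondegenerate.
\item The law of $\eps_1$ is in the domain of attraction of a stable law with
some index $\alpha\in(0,2]$, and $\Phi$ varies regularly at infinity with some
index $\beta\in(0,1]$.
\end{enumerate}
Assume {\rm(b)}, and let $(S_m-mc_m)/a_m\Rightarrow Z$, with $Z$ nondegenerate
and $\E e^{i\theta Z}=e^{\psi(\theta)}$. If $\E\eps_1^2=\infty$, or if
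$c_m\equiv0$, then
\begin{equation}\label{eq:lim1}
\left(\frac{U_{\fl{nt}}-c_{d_n}\Phi(nt)}{a_{d_n}}\right)_{t\in[0,1]}\Rightarrow\U^{\psi,\beta}.
\end{equation}
If $\eps_1$ has mean $\mu$ and finite variance $\sigma^2$, then, with
$\B^{\beta/2}$ and $\W^\beta$ independent,
\begin{equation}\label{eq:lim2}
\left(\frac{U_{\fl{nt}}-\mu\Phi(nt)}{\sqrt{\Phi(n)}}\right)_{t\in[0,1]}
\Rightarrow\sigma\B^{\beta/2}+\mu\W^\beta.
\end{equation}
\end{theorem}

Under \eqref{eq:karlin} and \eqref{eq:tail} one may take $c_m=0$,
$a_m=(m/C_\beta)^{1/\alpha}$ and
$\psi(\theta)=-C_\beta\sigma_\eps^\alpha|\theta|^\alpha$. Since
$\U^{\alpha,\beta}$ is self-similar, we obtain the following.

\begin{corollary}
For all $\alpha\in(0,2)$ and $\beta\in(0,1)$, the process $\U^{\alpha,\beta}$ has
a c\`adl\`ag modification on $[0,\infty)$. Under \eqref{eq:karlin} and
\eqref{eq:tail}, the convergence \eqref{eq:DSW} holds in the $J_1$-topology.
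\end{corollary}

Our second result strengthens the mode of convergence and identifies the
variation index of the limit. For $p>0$ and $x\in D([0,1])$, let
$\|x\|_p=\sup(\sum_i|x(t_i)-x(t_{i-1})|^p)^{1/p}$, the supremum being over the
finite partitions of $[0,1]$.

\begin{theorem}\label{thm:2}
Assume {\rm(b)} with $c_m\equiv0$. Let $X_n(t)=U_{\fl{nt}}/a_{d_n}$ and
$\U=\U^{\psi,\beta}$. If $p>\alpha/\beta$, then $\|\U\|_p<\infty$ almost surely
and
\[
(X_n,\|X_n\|_p)\Rightarrow(\U,\|\U\|_p)\quad\text{in }D([0,1])\times\R.
\]
If $0<p\le\alpha/\beta$, then $\|\U\|_p=\infty$ almost surely.
\end{theorem}

\begin{remark}
The threshold $\alpha/\beta$ is the reciprocal of the self-similarity index. It
is classical for stable L\'evy processes ($\beta=1$) and for fractional Brownian
motion ($\alpha=2$). For the divergence in the latter case we rely on \cite{P}.
\end{remark}

The finite-dimensional distributions are computed by conditioning on $Y$, as in
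\cite{DSW}. The main new step is tightness. We give each ball a duration,
depending on the mark and the final content of its urn. Measured with the
resulting clock, the walk is H\"older continuous with a tight constant. Since
the balls are exchangeable, the clock itself is tight in $D([0,1])$, and the
walk inherits this property. Reparametrizing a path by a control is a standard
device in the theory of $p$-variation. Our inequality for the H\"older constant
is close in spirit to the results of Pisier and Xu \cite{PX} on random series in
interpolation spaces between the spaces $v_p$. Tightness of processes with
exchangeable increments was studied by Kallenberg \cite{Ka}. We prove directly
the versions that we need.

Section \ref{sec:ineq} contains these two tools, and Section \ref{sec:M} gives
estimates for the urn counts. Section \ref{sec:array} establishes a functional
limit theorem for triangular arrays of marks. Theorems \ref{thm:1} and
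\ref{thm:2} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.
Throughout, $C$ is a finite constant, independent of $n$, that may change from
line to line.

\section{A maximal inequality and a tightness criterion}\label{sec:ineq}

For a probability vector $\pi=(\pi_1,\dots,\pi_n)$ write
$\pi(i,j]=\pi_{i+1}+\dots+\pi_j$.

We first work with nonrandom labels $y_1,\dots,y_n$ and nonrandom real marks
$(x_k)$. Let $Q_k=\#\{l\le n:y_l=k\}$, and let $f_k(i)\in\{0,1\}$ be the parity
of $\#\{l\le i:y_l=k\}$. Given $q>0$ and $\gamma\in(0,1)$, define
\begin{equation}\label{eq:clock}
T=\sum_k|x_k|^qQ_k^\gamma,\qquad
\pi_i=\frac{|x_{y_i}|^qQ_{y_i}^{\gamma-1}}{T},\quad i=1,\dots,n,
\end{equation}
with $\pi_i=1/n$ if $T=0$. Then $\pi$ is a probability vector.

\begin{lemma}\label{lem:key}
\begin{enumerate}[(i)]
\item For $0\le i<j\le n$, we have
$\sum_k|x_k|^q|f_k(j)-f_k(i)|\le T\,\pi(i,j]^\gamma$.
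\item Let $q\in[1,2]$ and $p>q/\gamma$. Let $Z_i=\sum_kr_kx_kf_k(i)$, where the
$r_k$ are independent Rademacher variables. The smallest $G\ge0$ such that
\[
|Z_j-Z_i|\le G\,\pi(i,j]^{1/p}\quad\text{for all }0\le i<j\le n
\]
satisfies $\E G^2\le CT^{2/q}$, where $C$ depends only on $p,q,\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $T=0$ is trivial, so by homogeneity we assume $T=1$. Urns with
$x_kQ_k=0$ play no role and are ignored. For every other $k$, let
$g_k:[0,1]\to[0,1]$ take the value $f_k(i)$ at $u_i=\pi(0,i]$, $0\le i\le n$, and
be linear in between. Put $\lambda_k=|x_k|^qQ_k^{\gamma-1}$. On a nontrivial
interval $[u_{i-1},u_i]$ only $g_{y_i}$ moves, and its speed is
$1/\pi_i=1/\lambda_{y_i}$. Hence $\sum_k\lambda_k|g_k'|=1$ almost everywhere.

Fix $u,v\in[0,1]$ and let $\Delta_k=|g_k(v)-g_k(u)|$. Then
$\sum_k\lambda_k\Delta_k\le|v-u|$, and H\"older's inequality gives
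\begin{equation}\label{eq:holder}
\sum_k|x_k|^q\Delta_k^\gamma
=\sum_k(\lambda_k\Delta_k)^\gamma\big(|x_k|^qQ_k^\gamma\big)^{1-\gamma}
\le|v-u|^\gamma.
\end{equation}
Taking $u=u_i$ and $v=u_j$, for which $\Delta_k\in\{0,1\}$, proves (i).

For (ii), consider the continuous process $\zeta(u)=\sum_kr_kx_kg_k(u)$. Since
$\gamma<q\le2$ and $\Delta_k\le1$, it follows from \eqref{eq:holder} that
\[
\Big(\sum_kx_k^2\Delta_k^2\Big)^{1/2}\le\Big(\sum_k|x_k|^q\Delta_k^q\Big)^{1/q}
\le|v-u|^{\gamma/q}.
\]
Choose $s\ge2$ with $1/p+1/s<\gamma/q$. Khintchine's inequality yields
$\|\zeta(v)-\zeta(u)\|_{L^s}\le\sqrt s\,|v-u|^{\gamma/q}$. Therefore
\[
D_l=\max_{1\le i\le2^l}|\zeta(i2^{-l})-\zeta((i-1)2^{-l})|
\quad\text{satisfies}\quad
\|D_l\|_{L^s}\le\sqrt s\,2^{l(1/s-\gamma/q)}.
\]
We conclude by Kolmogorov's chaining argument. An interval $[u,v]$ with dyadic
endpoints is a union of nonoverlapping dyadic intervals, with at most two of
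each length $2^{-l}\le v-u$. Thus
$|\zeta(v)-\zeta(u)|\le2|v-u|^{1/p}\sum_{l\ge0}2^{l/p}D_l$, and by continuity
this holds for all $u,v$. As $Z_i=\zeta(u_i)$, we get
$G\le2\sum_l2^{l/p}D_l$. By the choice of $s$, the $L^s$-norm of this series is
bounded by a constant depending only on $p,q,\gamma$.
\end{proof}

\begin{lemma}\label{lem:exch}
Let $h>0$. For each $n\ge2$, let $Z_{n,0}=0,Z_{n,1},\dots,Z_{n,n}$ be random
variables with
\[
|Z_{n,j}-Z_{n,i}|\le G_n\,\pi^{(n)}(i,j]^h,\qquad0\le i<j\le n,
\]
where $\pi^{(n)}$ is an exchangeable random probability vector and $(G_n)$ is
tight. Then the processes $X_n(t)=Z_{n,\fl{nt}}$ are tight in $D([0,1])$.
\end{lemma}

\begin{proof}
We have $\sup_t|X_n(t)|\le G_n$. By \cite[Theorems 12.4 and 13.2]{B}, it remains
to show that
\[
|X_n(\eta)|,\qquad|X_n(1-)-X_n(1-\eta)|,\qquad
\sup_{r\le s\le t\le r+\eta}|X_n(s)-X_n(r)|\wedge|X_n(t)-X_n(s)|
\]
tend to $0$ in probability as $\eta\downarrow0$, uniformly in $n$. Write
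$\pi=\pi^{(n)}$. Each of the first two quantities is at most $G_nH^h$, where $H$
is the $\pi$-mass of a fixed set of at most $n\eta$ indices, so that
$\E H\le\eta$. Since $a\wedge b\le\sqrt{ab}$, the third is at most $G_nH^{h/2}$
with
\[
H=\sum_{i,j:\ 0<j-i\le n\eta}\pi_i\pi_j.
\]
This sum has at most $(n-1)n\eta$ terms. By exchangeability, each has
expectation at most $1/(n(n-1))$. So again $\E H\le\eta$, and Markov's
inequality completes the proof.
\end{proof}

\section{The even/odd-occupancy counts}\label{sec:M}

The proof of necessity requires estimates that do not presuppose regular
variation. We will use two weaker conditions. The first is that, for some
$\rho\in(0,1]$,
\begin{equation}\label{eq:P}
\Phi(s)\le C(s/t)^\rho\,\Phi(t)\quad\text{for all }1\le s\le t.
\end{equation}
If $\Phi$ varies regularly with index $\beta>0$, then \eqref{eq:P} holds for
every $\rho\in(0,\beta)$ by the Potter bounds. It also holds for some $\rho>0$
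as soon as $\limsup_n\Phi(\lambda n)/\Phi(n)<1$ for one $\lambda\in(0,1)$.
Indeed, $\Phi$ is Lipschitz, unbounded and strictly increasing, so in that case
$\sup_{t\ge1}\Phi(\lambda t)/\Phi(t)<1$, and this bound can be iterated.

The second condition is that, as $n\to\infty$ along some subsequence,
\begin{equation}\label{eq:sub}
\Phi(nt)/\Phi(n)\to\varphi(t)\quad\text{for all }t\ge0.
\end{equation}
By concavity, $t\wedge1\le\Phi(nt)/\Phi(n)\le t\vee1$. Hence, by Helly's theorem,
every subsequence has a further one along which \eqref{eq:sub} holds. The limit
$\varphi$ is concave, and under \eqref{eq:P} it is continuous on $[0,\infty)$.
Whenever \eqref{eq:sub} is assumed, limits are taken along the subsequence.

\begin{lemma}\label{lem:lln}
For all $n$, we have $\E(U_n^*-\Phi(n))^2\le C(1+\Phi(n))$.
\end{lemma}

\begin{proof}
At most three urns have $p_k>1/4$. Removing them changes $U^*_n-\Phi(n)$ by at
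most $3$. For two distinct remaining urns,
\[
4\Cov(I_{n,k},I_{n,l})=(1-2p_k-2p_l)^n-(1-2p_k)^n(1-2p_l)^n\le0.
\]
So the variance of the remaining sum is at most its mean. Finally,
$\E I_{n,k}=\frac12(1-(1-2p_k)^n)$ and
$0\le e^{-2np_k}-(1-2p_k)^n\le2np_k^2e^{-2(n-1)p_k}\le Cp_k$. This mean is
therefore $\Phi(n)+O(1)$.
\end{proof}

\begin{lemma}\label{lem:mom}
Assume \eqref{eq:P} and let $\gamma\in(0,\rho)$. If $t\ge1$ and the $Q_k$ are
nonnegative integer-valued random variables with $\E Q_k=tp_k$, then
$\E\sum_kQ_k^\gamma\le C\Phi(t)$.
\end{lemma}

\begin{proof}
Put $x=tp_k\le t$. Since $Q_k^\gamma\le Q_k$, and by Jensen's inequality,
\[
\E Q_k^\gamma\le x\wedge x^\gamma
\le C\sum_{0\le j\le\log_2t}2^{j\gamma}\big(1-e^{-2x2^{-j}}\big).
\]
For the last bound, keep only the term $j=0$ if $x\le1$, and only the term
$j=\fl{\log_2x}$ otherwise. Summing over $k$ gives at most
$C\sum_j2^{j\gamma}\Phi(t2^{-j})\le C\Phi(t)\sum_{j\ge0}2^{j(\gamma-\rho)}$.
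\end{proof}

We turn to the multiparameter counts of \cite{DSW},
\[
M^\bd_{n,\bt}=\#\{k:I_{\fl{nt_j},k}=\delta_j\text{ for all }j\},
\qquad\bd\in\Lambda_d,\ \bt\in[0,1]^d.
\]
For $F\subset\{1,\dots,d\}$ put $\delta(F)=\sum_{j\in F}\delta_j$. Let $\ell_F$
be the length of the set of points that lie in an odd number of the intervals
$(0,t_j]$, $j\in F$. For $e\in\{0,1\}^d$, expand the product
$\prod_j\frac12(1+(-1)^{e_j+\delta_j})$ and use $\sum_F(-1)^{\delta(F)}=0$. This
gives
\begin{equation}\label{eq:walsh}
\ind_{\{e=\bd\}}=-2^{1-d}\sum_F(-1)^{\delta(F)}\ind_{\{e(F)\text{ odd}\}}.
\end{equation}
Accordingly, we define
\[
m^\bd_\bt(\varphi)=-2^{1-d}\sum_F(-1)^{\delta(F)}\varphi(\ell_F).
\]
For $\varphi(t)=t^\beta$ this agrees with \eqref{eq:m}. When $\beta<1$, apply
\eqref{eq:walsh} to the parities of the $N'(rt_j)$ and use
$\int_0^\infty\frac12(1-e^{-2r\ell})\beta r^{-\beta-1}dr=C_\beta\ell^\beta$. When
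$\beta=1$, apply it to $e_j=\ind_{\{s\le t_j\}}$ and integrate in $s$.

\begin{lemma}\label{lem:M}
Under \eqref{eq:sub}, $M^\bd_{n,\bt}/\Phi(n)\to m^\bd_\bt(\varphi)$ in
probability.
\end{lemma}

\begin{proof}
Let $B_F$ be the set of $i\ge1$ such that $i\le nt_j$ for an odd number of
$j\in F$. Let $U^*(B_F)$ be the number of urns receiving an odd number of the
balls indexed by $B_F$. By \eqref{eq:walsh},
\[
M^\bd_{n,\bt}=-2^{1-d}\sum_F(-1)^{\delta(F)}U^*(B_F).
\]
Now $U^*(B_F)$ has the law of $U^*_{|B_F|}$, and $\big||B_F|-n\ell_F\big|\le d$.
Lemma \ref{lem:lln} thus gives $U^*(B_F)/\Phi(n)\to\varphi(\ell_F)$ in
probability.
\end{proof}

\section{Triangular arrays of marks}\label{sec:array}

For each $n$, let $(\xi_{n,k})_{k\in\N}$ be i.i.d., independent of $Y$, with
characteristic function $\phi_n$. Put
\[
X_n(t)=\sum_{k\ge1}\xi_{n,k}I_{\fl{nt},k},\qquad t\in[0,1].
\]
We recall the following classical facts \cite[Chapter XVII]{F}. Suppose that
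\begin{equation}\label{eq:row}
\xi_{n,1}+\dots+\xi_{n,d_n}\Rightarrow Z.
\end{equation}
Then $Z$ is infinitely divisible, with an exponent $\psi$ and a L\'evy measure
$\Pi$. We have $\Phi(n)(\phi_n(\theta)-1)\to\psi(\theta)$ for every $\theta$, and
$\Phi(n)\P(\xi_{n,1}\in\cdot)\to\Pi$ vaguely on $\R\setminus\{0\}$. Moreover,
\begin{equation}\label{eq:T}
\begin{gathered}
\lim_{\kappa\to\infty}\limsup_{n\to\infty}\Phi(n)\P(|\xi_{n,1}|>\kappa)=0,\\
\E\big[\xi_{n,1}^2;|\xi_{n,1}|\le\kappa\big]
+\big|\E\big[\xi_{n,1};|\xi_{n,1}|\le\kappa\big]\big|=O(1/\Phi(n))
\quad\text{for each }\kappa>0.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:tight}
Under \eqref{eq:P} and \eqref{eq:T}, the sequence $(X_n)$ is tight in
$D([0,1])$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,\rho)$ and $p>2/\gamma$. Let $T^*=\sum_kY_{n,k}^\gamma$, so that
$\E T^*\le C\Phi(n)$ by Lemma \ref{lem:mom}. At most $T^*$ urns are occupied at
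time $n$, and hence
\begin{equation}\label{eq:trunc}
\P\big(\exists k:Y_{n,k}\ge1,\ |\xi_{n,k}|>\kappa\big)\le C\Phi(n)\P(|\xi_{n,1}|>\kappa).
\end{equation}
By \eqref{eq:T}, it therefore suffices to prove tightness, for each fixed
$\kappa$, with the marks replaced by
$x_k=\xi_{n,k}\ind_{\{|\xi_{n,k}|\le\kappa\}}$. We omit $n$ from the notation.
Let $\bar x=\E x_1$, let $(x_k')$ be an independent copy of $(x_k)$, and set
\[
Z_i=\sum_kx_kI_{i,k},\qquad\widetilde Z_i=\sum_k(x_k-x_k')I_{i,k},\qquad
\mathcal G=\sigma(Y,(x_k)).
\]
Then
\begin{equation}\label{eq:sym}
Z_i=\E[\widetilde Z_i\mid\mathcal G]+\bar xU_i^*.
\end{equation}

Given $Y$ and the values $|x_k-x_k'|$, the process $\widetilde Z$ is a Rademacher
sum as in Lemma \ref{lem:key}(ii). Apply that lemma with $q=2$, and let
$T,\pi,G$ be the resulting random quantities. By \eqref{eq:T},
\[
\E G^2\le C\,\E T=C\,\E(x_1-x_1')^2\,\E T^*=O(1).
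\]
Put $\bar G=\E[G^2\mid\mathcal G]^{1/2}$ and $\bar\pi=\E[\pi\mid\mathcal G]$.
Since $2/p<1$, the conditional Cauchy--Schwarz and Jensen inequalities give
\[
\big|\E[\widetilde Z_j-\widetilde Z_i\mid\mathcal G]\big|
\le\bar G\,\E\big[\pi(i,j]^{2/p}\mid\mathcal G\big]^{1/2}
\le\bar G\,\bar\pi(i,j]^{1/p}.
\]
Next, Lemma \ref{lem:key}(i) with all marks equal to $1$ gives
\begin{equation}\label{eq:Ustar}
|U_j^*-U_i^*|\le T^*\pi^*(i,j]^\gamma,\qquad\text{where }\pi_i^*=Y_{n,Y_i}^{\gamma-1}/T^*.
\end{equation}
With $\widehat\pi=(\bar\pi+\pi^*)/2$, and since $\gamma>1/p$, we arrive at
\[
|Z_j-Z_i|\le2\big(\bar G+|\bar x|T^*\big)\,\widehat\pi(i,j]^{1/p}.
\]
The prefactor has bounded expectation by \eqref{eq:T}. Permuting
$Y_1,\dots,Y_n$ changes neither their joint law with the marks nor the numbers
$Y_{n,k}$, and it permutes the coordinates of $\widehat\pi$ in the same way. So
$\widehat\pi$ is exchangeable, and Lemma \ref{lem:exch} applies.
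\end{proof}

\begin{theorem}\label{thm:array}
Assume \eqref{eq:P}, \eqref{eq:sub} and \eqref{eq:row}. Then $X_n$ converges
weakly in $D([0,1])$ to a process whose finite-dimensional distributions are
given by \eqref{eq:cf}, with $m_\bt^\bd(\varphi)$ in place of $m_\bt^\bd$. The
conditional characteristic functions of $(X_n(t_1),\dots,X_n(t_d))$ given $Y$
converge in probability to the same expressions.
\end{theorem}

\begin{proof}
Grouping the urns by their parities and using Lemma \ref{lem:M}, we get
\[
\E\Big[\exp\Big(i\sum_j\theta_jX_n(t_j)\Big)\,\Big|\,Y\Big]
=\prod_{\bd\in\Lambda_d}\phi_n(\langle\bth,\bd\rangle)^{M^\bd_{n,\bt}}
\to\exp\Big(\sum_{\bd\in\Lambda_d}m^\bd_\bt(\varphi)\psi(\langle\bth,\bd\rangle)\Big)
\]
in probability. By bounded convergence, the finite-dimensional distributions
converge. The sequence is tight by Proposition \ref{prop:tight}. Any
subsequential limit has the stated distributions on a dense set of times
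containing $1$. It then has them at all times, because its paths are
right-continuous and $m^\bd_\bt(\varphi)$ is continuous in $\bt$.
\end{proof}

To center the marks we need the fluctuations of $U^*$. For regularly varying
frequencies the next result is known \cite{DW,CZ}, and we follow the usual
Poissonization scheme. Let
\[
W_n(t)=\frac{U^*_{\fl{nt}}-\Phi(nt)}{\sqrt{\Phi(n)}},\qquad t\in[0,1].
\]

\begin{proposition}\label{prop:W}
Under \eqref{eq:P} and \eqref{eq:sub}, $W_n$ converges weakly to a continuous
centered Gaussian process with covariance
$\frac12(\varphi(s+t)-\varphi(|t-s|))$.
\end{proposition}

\begin{proof}
Let $N$ be a standard Poisson process, independent of everything else, with
arrival times $\tau_m$ and $\tau_0=0$. The processes $N_k(t)=Y_{N(t),k}$ are
independent Poisson processes of rates $p_k$. Consider
\[
\widetilde W_n(t)=\frac{U^*_{N(nt)}-\Phi(nt)}{\sqrt{\Phi(n)}},\qquad t\in[0,2].
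\]
This is a sum over $k$ of independent centered processes bounded by
$\Phi(n)^{-1/2}$. The covariance of $I_{N(s),k}$ and $I_{N(t),k}$ is
$\frac14(e^{-2p_k|t-s|}-e^{-2p_k(s+t)})$. Lindeberg's theorem therefore gives
convergence of the finite-dimensional distributions of $\widetilde W_n$ to the
stated limit.

Let $w(\cdot,\eta)$ denote the uniform modulus of continuity on $[0,2]$. The
symmetrization inequality gives $\E w(\widetilde W_n,\eta)\le2\E w(R_n,\eta)$,
where
\[
R_n(t)=\Phi(n)^{-1/2}\sum_kr_kI_{N(nt),k}
\]
with independent Rademacher variables $r_k$. By Proposition \ref{prop:tight},
applied with $3n$ balls, the processes $\Phi(n)^{-1/2}\sum_kr_kI_{\fl{nt},k}$,
$t\in[0,3]$, are tight. Their jumps tend to zero, so all their limits are
continuous. Since $N(nt)/n\to t$ uniformly on $[0,2]$ in probability, it follows
that $w(R_n,\eta)\to0$ in probability as $n\to\infty$ and then $\eta\downarrow0$.
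Also, for $\gamma\in(0,\rho)$, Lemmas \ref{lem:key}(ii) and \ref{lem:mom} give
\[
\E\sup_{t\le2}R_n(t)^2\le C\Phi(n)^{-1}\E\sum_kN_k(2n)^\gamma\le C.
\]
Hence $\lim_{\eta\downarrow0}\limsup_n\E w(\widetilde W_n,\eta)=0$, and
$\widetilde W_n$ converges weakly to a continuous limit.

On the event $\{\tau_n\le2n\}$, whose probability tends to $1$,
\[
W_n(t)=\widetilde W_n(\tau_{\fl{nt}}/n)+\frac{\Phi(\tau_{\fl{nt}})-\Phi(nt)}{\sqrt{\Phi(n)}}.
\]
By the law of large numbers, the first term differs from $\widetilde W_n(t)$ by
$o_\P(1)$, uniformly in $t\in[0,1]$. For the second, note that
$|\Phi(nt)-\Phi(\fl{nt})|\le1$. By concavity, $\Phi(m)/m$ decreases and
$|\Phi(\tau_m)-\Phi(m)|\le|\tau_m-m|\Phi(m)/m$. Doob's inequality on the blocks
$2^j\le m<2^{j+1}$, followed by \eqref{eq:P}, yields
\[
\E\max_{m\le n}|\Phi(\tau_m)-\Phi(m)|
\le C\sum_{j:\,1\le2^j\le n}\frac{\Phi(2^j)}{2^{j/2}}
\le C\sqrt{\Phi(n)}\sum_{j:\,1\le2^j\le n}\Big(\frac{2^j}n\Big)^{\rho/2}
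\Big(\frac{\Phi(2^j)}{2^j}\Big)^{1/2}.
\]
The last sum tends to $0$ because $\Phi(t)/t\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Let $\phi$ be the characteristic function of $\eps_1$. The following lemma is
used in both directions.

\begin{lemma}\label{lem:small}
Let $v_n\to\infty$ and $b_n>0$. Suppose that there are $c,\theta_0>0$ with
$|\phi(\theta/b_n)|^{v_n}\ge c$ for all $|\theta|\le\theta_0$ and all large $n$.
Then $v_n=O(b_n^2)$. If in addition $\E\eps_1^2=\infty$, then
$b_n^{-1}\sum_{k\le K\sqrt{v_n}}|\eps_k|\to0$ in probability for every $K>0$.
\end{lemma}

\begin{proof}
Let $\widetilde\eps=\eps_1-\eps_2$. For $|\theta|\le\theta_0$,
\[
\E\big(1-\cos(\theta\widetilde\eps/b_n)\big)=1-|\phi(\theta/b_n)|^2\le C/v_n.
\]
Averaging over $\theta$ gives $\E(1\wedge\widetilde\eps^{\,2}/b_n^2)\le C/v_n$.
As $\widetilde\eps$ is not almost surely zero, this forces $v_n=O(b_n^2)$.

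Put $h(b)=\E(1\wedge\eps_1^2/b^2)$. If $m_0$ is a median of $\eps_1$, then
$\P(|\eps_1-m_0|>x)\le2\P(|\widetilde\eps|>x)$. Hence
$h(b_n)\le C/v_n+2m_0^2/b_n^2=O(1/v_n)$. For every $u>0$, the Cauchy--Schwarz
inequality gives
\[
\E(1\wedge|\eps_1|/b)\le u/b+\sqrt{\P(|\eps_1|>u)\,h(b)}.
\]
If $\E\eps_1^2=\infty$, then $b^2h(b)\to\infty$ as $b\to\infty$, so the left-hand
side is $o(\sqrt{h(b)})$. Thus $\sqrt{v_n}\,\E(1\wedge|\eps_1|/b_n)\to0$, which
implies the last claim.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lim1} and \eqref{eq:lim2}]
Assume (b). Then \eqref{eq:P} holds, and \eqref{eq:sub} holds along the whole
sequence with $\varphi(t)=t^\beta$. Take $\xi_{n,k}=(\eps_k-c_{d_n})/a_{d_n}$.
By Theorem \ref{thm:array}, $X_n\Rightarrow\U^{\psi,\beta}$. The process in
\eqref{eq:lim1} equals
\[
X_n+\frac{c_{d_n}\sqrt{\Phi(n)}}{a_{d_n}}\,W_n.
\]
If $c_m\equiv0$, we are done. If $\E\eps_1^2=\infty$, then by Proposition
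\ref{prop:W} it suffices to show that $\sqrt m\,c_m/a_m\to0$. Let
$m'=\fl{\sqrt m}$. Since $|\phi(\theta/a_m)|^m\to|e^{\psi(\theta)}|$ locally
uniformly, Lemma \ref{lem:small} gives $S_{m'}/a_m\to0$ in probability. The
characteristic function of $(S_{m'}-m'c_m)/a_m$ is $(1+O(1/m))^{m'}$, so this
variable tends to $0$ as well. Hence $m'c_m/a_m\to0$, proving \eqref{eq:lim1}.

Now let $\eps_1$ have finite variance. For later use we assume only \eqref{eq:P}
and \eqref{eq:sub}. With $\xi_{n,k}=(\eps_k-\mu)/\sqrt{\Phi(n)}$, condition
\eqref{eq:row} holds with $\psi(\theta)=-\sigma^2\theta^2/2$, and the process in
\eqref{eq:lim2} equals $X_n+\mu W_n$. It is tight, because $X_n$ is tight and
$W_n$ has a continuous limit. Since $W_n$ is a function of $Y$, the last
assertion of Theorem \ref{thm:array} shows that the finite-dimensional
distributions of $X_n$ and $W_n$ converge jointly, with independent limits. So
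$X_n+\mu W_n$ converges, weakly and in finite-dimensional distributions, to a
centered Gaussian process with covariance
\begin{equation}\label{eq:R}
\mathcal R_\varphi(s,t)=\frac{\sigma^2}2\big(\varphi(s)+\varphi(t)-\varphi(t-s)\big)
+\frac{\mu^2}2\big(\varphi(t+s)-\varphi(t-s)\big),\quad s\le t.
\end{equation}
For $\varphi(t)=t^\beta$ this is \eqref{eq:lim2}. In particular, (b) implies (a).
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
Write $V_n(t)=(U_{\fl{nt}}-A_n(t))/b_n$. There is a set $\mathcal T\subset(0,1]$,
containing $1$ and with countable complement, on which the finite-dimensional
distributions of $V_n$ converge to those of $V$. Let $\chi(t)=|\E e^{iV(t)}|$.
The variable $V(0)$ is a limit of constants and $V$ is right-continuous, so
\begin{equation}\label{eq:chi}
\lim_{t\downarrow0}\chi(t)=1.
\end{equation}
For fixed $t>0$, conditioning on $Y$ and Lemma \ref{lem:lln} give, uniformly in
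$\theta$,
\begin{equation}\label{eq:cfbound}
|\E e^{i\theta V_n(t)}|\le\E|\phi(\theta/b_n)|^{U^*_{\fl{nt}}}
\le|\phi(\theta/b_n)|^{\Phi(nt)/2}+o(1).
\end{equation}
Taking $t=1$ shows that Lemma \ref{lem:small} applies with $v_n=\Phi(n)$.

We will use the characterization theorem \cite[Theorem 1.4.1]{BGT} in the
following form: if $\Phi(nt)/\Phi(n)$ has a positive finite limit for all $t$ in
a set of positive Lebesgue measure, then $\Phi$ varies regularly. The
restriction to integer $n$ is harmless, as $\Phi$ is Lipschitz and unbounded. By
concavity, the index $\beta$ lies in $[0,1]$.

\smallskip\noindent\emph{The case $\E\eps_1^2=\infty$.}
The variable $U_{\fl{nt}}$ has the law of $S_{U^*_{\fl{nt}}}$. By Lemma
\ref{lem:lln}, the random index differs from $\fl{\Phi(nt)}$ by
$O_\P(\sqrt{\Phi(n)})$. By Lemma \ref{lem:small}, replacing it with
$\fl{\Phi(nt)}$ changes the sum by $o_\P(b_n)$. Therefore
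\begin{equation}\label{eq:S}
\frac{S_{\fl{\Phi(nt)}}-A_n(t)}{b_n}\Rightarrow V(t),\qquad t\in\mathcal T.
\end{equation}
Because $\Phi$ is $1$-Lipschitz and unbounded, $d_n$ takes every positive integer
value. So \eqref{eq:S} at $t=1$ shows that $V(1)$ is stable and that $\eps_1$ is
in its domain of attraction. In particular $0<\chi(1)<1$. From \eqref{eq:S} we
also have $|\phi(1/b_n)|^{\fl{\Phi(nt)}}\to\chi(t)$, whence
\[
\frac{\Phi(nt)}{\Phi(n)}\to\frac{\log\chi(t)}{\log\chi(1)},\qquad t\in\mathcal T.
\]
These ratios lie in $[t,1]$, so $\Phi$ varies regularly and the limit is
$t^\beta$. By \eqref{eq:chi}, $\beta>0$.

\smallskip\noindent\emph{The case $\E\eps_1^2<\infty$.}
Here $\eps_1$ is attracted to the normal law, and only the claim about $\Phi$
needs proof. Lemma \ref{lem:small} bounds $\Phi(n)/b_n^2$ from above. This ratio
is also bounded away from $0$, since $V(1)$ is nondegenerate and
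\[
\Var U_n=\sigma^2\E U_n^*+\mu^2\Var U_n^*=O(\Phi(n)).
\]
Consequently $|\phi(1/b_n)|\le e^{-2c/\Phi(n)}$ for some $c>0$ and all large $n$.
Then \eqref{eq:cfbound} gives
\[
\chi(t)\le\exp\Big(-c\limsup_{n\to\infty}\frac{\Phi(nt)}{\Phi(n)}\Big),\qquad t\in\mathcal T.
\]
By \eqref{eq:chi}, the upper limit is less than $1$ for some $t\in(0,1)$. Thus
\eqref{eq:P} holds for some $\rho>0$.

Every subsequence has a further one along which \eqref{eq:sub} holds and
$\Phi(n)/b_n^2\to\lambda\in(0,\infty)$. Up to a nonrandom function, $V_n$ equals
$(X_n+\mu W_n)\sqrt{\Phi(n)}/b_n$. By \eqref{eq:R}, $(V(t))_{t\in\mathcal T}$ is
therefore Gaussian with covariance $\mathcal R_{\lambda\varphi}$. Take two such
limits $(\lambda_1,\varphi_1)$ and $(\lambda_2,\varphi_2)$, and put
$D=\lambda_1\varphi_1-\lambda_2\varphi_2$. By linearity and continuity,
$\mathcal R_D(s,t)=0$ for all $0\le s\le t\le1$.

As a difference of concave functions, $D$ is locally Lipschitz on $(0,\infty)$
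and differentiable off a countable set. Let $t\in(0,1)$ be a point of
differentiability. Dividing the identity $\mathcal R_D(s,t)=0$ by $s$ and letting
$s\downarrow0$, we find
\[
\sigma^2\lim_{s\downarrow0}\frac{D(s)}s=-(\sigma^2+2\mu^2)D'(t).
\]
The left-hand side does not depend on $t$, and $D(0+)=D(0)=0$. So $D(t)=c't$ on
$[0,1]$ for a constant $c'$. The display now reads
$\sigma^2c'=-(\sigma^2+2\mu^2)c'$, and $\sigma>0$ forces $c'=0$. Since
$\varphi_1(1)=\varphi_2(1)=1$, we conclude that $\varphi_1=\varphi_2$ on $[0,1]$.
Hence $\Phi(nt)/\Phi(n)$ converges for every $t\in(0,1]$, and $\Phi$ varies
regularly. By \eqref{eq:P}, its index is at least $\rho>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

In this section $\xi_{n,k}=\eps_k/a_{d_n}$, and $X_n\Rightarrow\U$ by Theorem
\ref{thm:1}.

\begin{proof}[Proof for $p>\alpha/\beta$]
We first show that $(\|X_n\|_p)$ is tight. Choose $\gamma\in(0,\beta)$ and $q$
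with $p>q/\gamma$, where $q\in(\alpha,1)$ if $\alpha<1$, $q\in(\alpha,2)$ if
$\alpha\in[1,2)$, and $q=2$ if $\alpha=2$. By \eqref{eq:trunc}, we may truncate
the marks at a fixed level $\kappa$. We use the notation of the proof of
Proposition \ref{prop:tight}, identifying sequences with step functions. We have
\begin{equation}\label{eq:qmom}
\E|x_1|^q=O(1/\Phi(n)).
\end{equation}
For $\alpha=2$ this is part of \eqref{eq:T}. For $\alpha<2$ it follows from
$m\P(|\eps_1|>\kappa a_m)=O(1)$ and Karamata's theorem, which gives
$\E[|\eps_1|^q;|\eps_1|\le u]\sim\frac\alpha{q-\alpha}u^q\P(|\eps_1|>u)$.

Suppose $q<1$, and form $T$ and $\pi$ in \eqref{eq:clock} from the marks $x_k$.
By Lemma \ref{lem:key}(i) and the subadditivity of $u\mapsto u^q$, we have
$|Z_j-Z_i|^q\le T\pi(i,j]^\gamma$. As $p\gamma/q>1$, this yields
$\|Z\|_p^q\le T$. By \eqref{eq:qmom} and Lemma \ref{lem:mom}, $\E T=O(1)$.

Suppose $q>1$, so that $p>1$, and form $T,\pi,G$ from the marks $|x_k-x_k'|$.
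Again $\E T=O(1)$. Lemma \ref{lem:key}(ii) gives $\|\widetilde Z\|_p\le G$ and
$\E G\le C(\E T)^{1/q}$. By \eqref{eq:Ustar} and $p\gamma>1$, we have
$\|U^*\|_p\le T^*$. From \eqref{eq:sym} and the convexity of $\|\cdot\|_p$,
\[
\E\|Z\|_p\le\E G+|\bar x|\,\E T^*=O(1).
\]
Thus $(\|X_n\|_p)$ is tight for every $p>\alpha/\beta$.

Now take $p'\in(\alpha/\beta,p)$. Every subsequence has a further one along which
$(X_n,\|X_n\|_{p'})$ converges weakly. By Skorohod's representation theorem, we
may assume that it converges almost surely. Then $\sup_n\|X_n\|_{p'}<\infty$, and
there are increasing homeomorphisms $\lambda_n$ of $[0,1]$ such that
$\Delta_n=X_n\circ\lambda_n-\U$ tends to $0$ uniformly. Variation is invariant
under such time changes and lower semicontinuous under pointwise convergence. So
$\|\U\|_{p'}<\infty$, and
\[
\|\Delta_n\|_p^p\le\big(2\sup_t|\Delta_n(t)|\big)^{p-p'}\|\Delta_n\|_{p'}^{p'}\to0.
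\]
Since $\|\cdot\|_p^{p\wedge1}$ is subadditive, $\|X_n\|_p\to\|\U\|_p<\infty$.
\end{proof}

\begin{proof}[Proof for $p\le\alpha/\beta$]
If $\alpha=2$, then $\U$ is a nonzero multiple of $\B^{\beta/2}$. Almost every
path of $\B^H$ has infinite $1/H$-variation on $[0,1]$ \cite{P}, and hence
infinite $p$-variation for all $p\le1/H$.

Let $\alpha<2$, so that $\Pi(|x|>u)=cu^{-\alpha}$ with $c>0$. Let $g$ be an even
continuous function with compact support in $\R\setminus\{0\}$ and
$0\le g(x)\le|x|^p$. The functional
\[
\Sigma_g(x)=\sum_{0<t\le1}g(x(t)-x(t-))
\]
is $J_1$-continuous and bounded above by $\|x\|_p^p$. Moreover
$\Sigma_g(X_n)=\sum_kY_{n,k}\,g(\xi_{n,k})$. With $N$ and $N_k$ as in the proof
of Proposition \ref{prop:W}, we have $Y_{n,k}\ge N_k(n/2)$ for all $k$ on the
event $\{N(n/2)\le n\}$. Put $h=1-e^{-g}$. By the independence of the $N_k$ and
the inequality $y\le e^{-(1-y)}$,
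\[
\E e^{-\Sigma_g(X_n)}\le o(1)+\prod_k\E e^{-np_kh(\xi_{n,1})/2}
\le o(1)+\exp\big(-2\,\E\,\Phi(nh(\xi_{n,1})/4)\big).
\]
Now $\Phi(nu)/\Phi(n)\to u^\beta$ uniformly in $u\in[0,1]$, and
$\Phi(n)\P(\xi_{n,1}\in\cdot)\to\Pi$ vaguely. Letting $n\to\infty$, we obtain
\[
\E e^{-\|\U\|_p^p}\le\E e^{-\Sigma_g(\U)}
\le\exp\Big(-2\cdot4^{-\beta}\int\big(1-e^{-g(x)}\big)^\beta\,\Pi(dx)\Big).
\]
Let $g(x)$ increase to $|x|^p$. The integral tends to infinity, because
$\int_0^1x^{p\beta-\alpha-1}dx=\infty$ for $p\beta\le\alpha$. Hence
$\|\U\|_p=\infty$ almost surely.
\end{proof}

\section{Discussions}

When $\Phi$ is slowly varying, the obstruction in Theorem \ref{thm:1} is one of
tightness. The finite-dimensional part of the proof of Theorem \ref{thm:array}
does not use \eqref{eq:P}, and it applies with $\varphi=\ind_{(0,\infty)}$. In
that case $m_\bt^\bd(\varphi)=2^{1-d}$ for all distinct positive times. The
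limit thus has exchangeable values, and for nondegenerate $Z$ it admits no
c\`adl\`ag modification.

Theorem \ref{thm:array} is not restricted to stable laws. Any infinitely
divisible $Z$ arises in \eqref{eq:row}, by taking convolution roots as marks.
Hence $\U^{\psi,\beta}$ has a c\`adl\`ag modification on $[0,1]$ for every
L\'evy--Khintchine exponent $\psi$ and every $\beta\in(0,1]$, with no
integrability condition on the L\'evy measure beyond the usual one.

Finally, parity plays almost no role in the tightness argument. Lemma
\ref{lem:key} only needs each $f_k$ to be $\{0,1\}$-valued, to start from $0$,
and to change only when urn $k$ receives a ball. So Proposition \ref{prop:tight}
also holds with $I_{n,k}$ replaced by $\ind_{\{Y_{n,k}\in B\}}$, for any
$B\subset\N$. The choice $B=\N$ gives the randomized occupancy process
considered in \cite{DW,DSW}.

\begin{thebibliography}{99}

\bibitem{BR} A. Basse-O'Connor and J. Rosi\'nski, On the uniform convergence of
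random series in Skorohod space and representations of c\`adl\`ag infinitely
divisible processes, \emph{Ann. Probab.} 41 (2013), 4317--4341.

\bibitem{B} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
Wiley, 1999.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{CZ} M. Chebunin and S. Zuyev, Functional central limit theorems for
occupancies and missing mass process in infinite urn models,
\emph{J. Theoret. Probab.} 35 (2022); arXiv:1906.10949.

\bibitem{DSW} O. Durieu, G. Samorodnitsky and Y. Wang, From infinite urn schemes
to self-similar stable processes, \emph{Stochastic Process. Appl.} 130 (2020);
arXiv:1710.08058.

\bibitem{DW} O. Durieu and Y. Wang, From infinite urn schemes to decompositions
of self-similar Gaussian processes, \emph{Electron. J. Probab.} 21 (2016),
no.~43.

\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its
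Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FW} Z. Fu and Y. Wang, Stable processes with stationary increments
parameterized by metric spaces, \emph{J. Theoret. Probab.} 33 (2020);
arXiv:1812.10746.

\bibitem{GW} J. Garza and Y. Wang, A functional central limit theorem for
weighted occupancy processes of the Karlin model, arXiv:2412.02160.

\bibitem{GHP} A. Gnedin, B. Hansen and J. Pitman, Notes on the occupancy problem
with infinitely many boxes: general asymptotics and power laws,
\emph{Probab. Surv.} 4 (2007), 146--171.

\bibitem{Ka} O. Kallenberg, Canonical representations and convergence criteria
for processes with interchangeable increments, \emph{Z. Wahrsch. Verw. Gebiete}
27 (1973), 23--36.

\bibitem{K} S. Karlin, Central limit theorems for certain infinite urn schemes,
\emph{J. Math. Mech.} 17 (1967), 373--401.

\bibitem{PX} G. Pisier and Q. Xu, Random series in the real interpolation spaces
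between the spaces $v_p$, in \emph{Geometrical Aspects of Functional Analysis},
Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem{P} M. Pratelli, A remark on the $1/H$-variation of the fractional
Brownian motion, in \emph{S\'eminaire de Probabilit\'es XLIII}, Lecture Notes in
Math. 2006, Springer, 2011, 215--219.

\bibitem{SWZ} Y. Shen, Y. Wang and N. Zhang, An aggregated model for Karlin
stable processes, arXiv:2107.03822.

\end{thebibliography}
\end{document}
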